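\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}

\title[A Khintchine theorem for recurrence]{A Khintchine theorem for the recurrence of ergodic systems of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the divergence half of the Borel--Cantelli lemma for recurrence holds for every ergodic process of finite positive entropy, with no mixing assumption. If $\psi$ is nonincreasing and $\sum\psi(k)=\infty$, then for infinitely many $k$ the points $x$ and $T^kx$ lie in a common cylinder of measure at most $\psi(k)$. The criterion is optimal. It extends to infinite measures, where the series is weighted by the growth of the occupation times. We apply it to piecewise monotone maps with arbitrary invariant measures, and obtain an exact zero--one law for the Manneville--Pomeau maps.
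\end{abstract}

\maketitle

\section{Introduction}

By the Poincar\'e recurrence theorem, almost every orbit of a conservative system returns arbitrarily close to its initial point. Quantitative recurrence asks how good these returns are, compared with the time one has to wait for them. The model for a complete answer is Khintchine's theorem in Diophantine approximation: a monotone rate is attained infinitely often exactly when a certain series diverges.

One way to measure a return is by the distance. Boshernitzan \cite{Bo} proved that every map of $[0,1]$ preserving a probability measure satisfies $\liminf_k k|T^kx-x|<\infty$ almost everywhere (see also \cite{BS}). The golden rotation shows that this cannot be improved in general. For chaotic maps one expects that $1/k$ can be replaced by any nonincreasing $\psi$ with
\begin{equation}\label{div}
\sum_k\psi(k)=\infty .
\end{equation}
Statements of this type have been proved for self-similar and self-conformal systems \cite{CWW,BF} and for expanding maps with regular measures \cite{HLSW,KZ}. Under further conditions on $\psi$ they are known for systems with exponential decay of correlations \cite{Pa,KKP,Pe,He}, and Gibbs measures are studied in \cite{ABB}. These works need bounded distortion or a rate of mixing, in order to show that returns at different times are almost independent.

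Another way is to use a partition $\xi$. Let $\xi_n(x)$ be the atom of $\xi_n=\bigvee_{i=0}^{n-1}T^{-i}\xi$ containing $x$, and let $R_n(x)$ be the first return time of $x$ to $\xi_n(x)$. Here there are results valid for all ergodic measures. Ornstein and Weiss \cite{OW} proved that $R_n(x)\mu(\xi_n(x))=2^{o(n)}$. Downarowicz and Lacroix \cite{DL} proved that, in positive entropy, the occurrences of a typical long word cannot repel each other. Their theorem describes one length $n$ at a time up to a fixed error, so it does not reach the increasingly rare events involved in \eqref{div}.

Galatolo, Kim and Park \cite{GKP} extended the Ornstein--Weiss theorem to systems with an infinite invariant measure. Their main example is the Manneville--Pomeau family
\begin{equation}\label{MP}
T(x)=\begin{cases}x+2^{z-1}x^z&\text{if }0\le x<1/2,\\ 2x-1&\text{if }1/2\le x<1,\end{cases}\qquad z\ge2,
\end{equation}
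for which they found that the return time to a ball of radius $r$ is $r^{-(z-1)+o(1)}$.

The aim of this work is to show that the divergence half of the Khintchine law needs no mixing, in finite or in infinite measure. Put
$$\rho(x,y)=\inf\{\mu(\xi_n(x)) : n\ge0,\ y\in\xi_n(x)\},$$
the measure of the smallest cylinder containing both points. We prove that for \emph{every} ergodic probability measure with $H(\xi)<\infty$ and $h_\mu(T,\xi)>0$, and every nonincreasing $\psi$ satisfying \eqref{div},
\begin{equation}\label{main}
\liminf_{k\to\infty}\frac{\rho(x,T^kx)}{\psi(k)}=0\quad\text{a.e.}
\end{equation}
The returns can even be required to fall in any given set of positive measure containing $x$. For coin tossing the first $n$ letters repeat at time $k$ with probability $2^{-n}$, so \eqref{div} is also necessary. Thus, by this test, no process of positive entropy recurs more slowly than an independent one. For infinite measures we obtain \eqref{main} when
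$$\sum_k\big(a(k)-a(k-1)\big)\psi(k)=\infty,$$
where $a(k)$ is the typical number of visits to a set of finite measure up to time $k$ (Theorem \ref{general}).

The proof makes no correlation estimate. The entropy per letter of a block decreases with the length of the block, so its drops at the successive scales have a finite sum. We show that avoiding close returns at a given scale forces a drop proportional to the corresponding part of the series \eqref{div}. As in \cite{DL}, we regard the last letters of a long word as random and the rest as given. The new point is an estimate for the cost which is linear in the probability of the forbidden event, however small this is.

Section 2 contains this argument, and Section 3 deduces the general theorem. In Section 4 we apply it to interval maps. For the maps \eqref{MP} with $z>2$ we find that $|T^kx-x|\le\psi(k)$ infinitely often, for almost every $x$, if and only if $\sum_k k^{\frac1{z-1}-1}\psi(k)=\infty$. In the last section we show by an example that the convergence half of the law fails for general processes of positive entropy.

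\section{Finite measure case}

In this section $T$ is an invertible ergodic transformation of a probability space $(X,\mu)$, and $\xi$ is a countable partition with $H(\xi)<\infty$ and $h=h_\mu(T,\xi)>0$. Logarithms are in base $2$. We write $x_i$ for the atom containing $T^ix$, and $x_i^n=x_i\dots x_n$. The measure of the cylinder of a word $w$ is $\mu(w)$, which is $1$ for the empty word. We use the following classical results.

\begin{fact}[\cite{Ch,OW}]\label{classical}
Almost everywhere, $-\frac1n\log\mu(x_0^{n-1})\to h$ and $\liminf\frac1n\log R_n\ge h$. The function
$$g(x)=\sup_{n\ge0}\log\frac{\mu(x_{-n}^{-1})}{\mu(x_{-n}^0)}$$
is integrable.
\end{fact}

For countable $\xi$, the bound on $R_n$ follows from the finite case by merging all but finitely many atoms.

For an integer $s\ge1$, the \emph{$s$-word} at position $i$ is the shortest word $W_s(i)=x_i^e$ with $\mu(x_i^e)\le2^{-s}$. In view of the next section, we give each letter a \emph{duration} $d(\cdot)>0$. The duration of a word is the sum of those of its letters. Fix numbers $N_s$ and a nondecreasing sequence $L_s$ of powers of two, defined for large $s$, such that
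\begin{equation}\label{clock}
\mu\{x: x_1^{L_s}\text{ has duration at most }N_s\}\ge3/4,
\end{equation}
and put
$$\varepsilon_s=L_s2^{-s}.$$
The reader may think of $d=1$ and $N_s=L_s$.

Two positions $i<i'$ \emph{collide at scale $s$} if $W_s(i)=W_s(i')$ and $x_i^{i'-1}$ has duration at most $N_s$. Given a set $G$, a position $i$ is \emph{marked} if $T^ix\in G$, and we put $y_i=(x_i,1_G(T^ix))$. We call $G$ \emph{separated} if there is $s_1$ such that, almost surely, no two marked positions collide at a scale $s\ge s_1$. We will show that a separated set of positive measure can exist only if $\sum\varepsilon_s<\infty$.

The first lemma is a standard form of the variational inequality for relative entropy.

\begin{lemma}\label{DV}
Let $P$ and $Q$ be laws of a finite sequence $v_1,\dots,v_n$ of discrete random variables, with relative entropy $D=D(P\|Q)$. Let $f_i=f_i(v_1,\dots,v_i)\in[0,1]$ and $\bar f_i=\E_Q(f_i\mid v_1,\dots,v_{i-1})$. Then
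$$\E_P\sum\bar f_i\le2D+2\E_P\sum f_i,\qquad \E_P\sum f_i\le D+2\E_P\sum\bar f_i .$$
\end{lemma}

\begin{proof}
On $[0,1]$ we have $2^{-f}\le1-f/2$ and $2^f\le1+f$. Hence, by successive conditioning, $\E_Q2^F\le1$ both for $F=\sum(\bar f_i/2-f_i)$ and for $F=\sum(f_i-2\bar f_i)$. By Jensen's inequality $\E_PF\le D+\log\E_Q2^F$.
\end{proof}

\begin{lemma}\label{regular}
Every set of positive measure contains a set $G$, with $\gamma=\mu(G)>0$, such that the following hold for some $t_1$.
\begin{enumerate}
\item[(i)] If $x\in G$, $t\ge t_1$ and $n\ge t-1$, then $\mu(x_0^n)\le2^{-ht/2}\mu(x_t^n)$.
\item[(ii)] If $x\in G$ and $s,n\ge t_1$, then $W_s(0)$ has length between $s/(2h)$ and $2s/h$, it does not reappear at any position in $[1,2^{s/2}]$, and $R_n(x)>n$.
\item[(iii)] Given $s$, $e$ and $K\ge0$, at most $t_1+1+2K/h$ marked positions $i$ satisfy $W_s(i)=x_i^e$ and $\mu(x_i^e)\ge2^{-K}\mu(x_i^{e-1})$.
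\item[(iv)] The probability that $x_0^{t-1}$ belongs to a list of at most $2^{ht/4}$ words determined by $y_{-\infty}^{-1}$ tends to $0$ as $t\to\infty$, uniformly over such lists. The same holds for $x_{-t}^{-1}$ and lists determined by $y_0^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_r=\inf_{n\ge r}\log\big(\mu(x_1^n)/\mu(x_0^n)\big)$. By the martingale and monotone convergence theorems $\int g_r\,d\mu\to h$. Fix $r$ with $\int g_r\,d\mu>h/2$. For $n\ge t-1$ we have
$$\log\frac{\mu(x_t^n)}{\mu(x_0^n)}\ge\sum_{l=0}^{t-1-r}g_r(T^lx).$$
So, by the ergodic theorem and Fact \ref{classical}, (i) and (ii) hold almost everywhere with $t_1$ depending on $x$. Choose $G$ on which $t_1$ is bounded, and so small that $2\gamma\le1/2$ has binary entropy at most $h/4$.

If $i<i'$ are as in (iii), both $\mu(x_i^{e-1})$ and $\mu(x_{i'}^{e-1})$ lie in $(2^{-s},2^{K-s}]$. By (i), $i'-i\le\max(t_1,2K/h)$. This proves (iii).

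The process $y$ has finite entropy, at least $h$. By the ergodic theorem, with probability tending to $1$ the word $y_0^{t-1}$ has at most $2\gamma t$ marks and has conditional probability at most $2^{-3ht/4}$ given $y_{-\infty}^{-1}$. A list as in (iv) gives at most $2^{ht/2}$ words in the letters $y$ with so few marks. This proves the first part of (iv), and the second follows by reversing time.
\end{proof}

Taking $K=g(T^ex)$ in (iii), we see that at most $t_1+1+2g(T^ex)/h$ marked positions have an $s$-word ending at $e$. Since $g$ is integrable, we obtain:
\begin{equation}\label{ends}
\parbox{0.86\textwidth}{\emph{For every $\eta>0$ there is $\delta>0$ such that, for all $s$, $e$ and every event $F$ of probability at most $\delta$, the number $n_e$ of marked positions whose $s$-word ends at $e$ satisfies $\E(n_e1_F)\le\eta$.}}
\end{equation}

We come to the main estimate. Put
$$L'_s=\max(L_s,2^{\lfloor s/2\rfloor}),\qquad H_s=\frac{H(y_1^{L'_s})}{L'_s}.$$
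The sequence $H_s$ is finite, nonnegative and nonincreasing.

\begin{lemma}\label{cost}
Suppose that $\varepsilon_s\le1$ for all $s$, and that $G$ is separated and as in Lemma \ref{regular}. There are constants $C$ and $C'$ with the following property. Let $p$ be a sufficiently large power of two, let $s'$ be an integer, and suppose that
$$\cS=\{s\in[s',s'+p):\ 2^{-2p}<\varepsilon_s\le2^{-p},\ \varepsilon_s\ge s^{-2}\}$$
is not empty. Then
$$\sum_{s\in\cS}\varepsilon_s\le C\,(H_{s'-C'p}-H_{s'+p}).$$
\end{lemma}

\begin{proof}
Fix an integer $C_0>\int g\,d\mu$ and a power of two $C_1\ge\max(8,192/h)$. Put
$$j=C_1p,\qquad s_0=s'-C_0j,\qquad C'=C_0C_1.$$
Two further constants $K$ and $t$, independent of $p$ and $s'$, will be fixed in Step 4. We write $\kappa=t_1+1+2K/h$, and take $p$ large compared with all the constants. Since $s\ge2^{p/2}$ for $s\in\cS$, the number $s_0$ is much larger than $j$.

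\smallskip\noindent\emph{Step 1. Blocks and windows.}
Let $B=L'_{s_0}$ and $L=L'_{s'+p}$. Cut $[0,L)$ into \emph{windows} of length $j$, into \emph{blocks} of length $B$, and, for each $s\in\cS$, into \emph{$s$-groups} of length $L_s$. All these lengths are powers of two. Since $B\le2^{s_0}$ and $L_s>2^{s-2p}$,
\begin{equation}\label{small}
B/L_s\le2^{-6p}\qquad(s\in\cS).
\end{equation}

Let $P$ be the law of $y_0^{L-1}$, and let $Q$ be the product of its marginals on the blocks. Their relative entropy is
$$\cI=L(H_{s_0}-H_{s'+p}).$$
We must prove $\sum_\cS\varepsilon_s\le C\cI/L$. As $\sum_\cS\varepsilon_s\le p2^{-p}\le1/(jp)$, we may assume
\begin{equation}\label{Ismall}
\cI\le L/(jp).
\end{equation}

For a window $U$, let $y_U$ be its content, and let $\beta_U$ be the conditional law of $y_U$ given the preceding letters $y_i$ of the same block. We will apply Lemma \ref{DV} to the contents of the windows in two orders. The \emph{forward order} runs from left to right. The \emph{backward order} takes the blocks from right to left, but the windows inside a block from left to right. In both orders $\beta_U$ is the conditional law under $Q$. Expectations are always taken under $P$.

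\smallskip\noindent\emph{Step 2. Items.}
Let $U$ be a window with first position $m$, and let $\beta_U(u)>0$. Consider the string formed by the letters of the block which precede $U$, followed by $u$. It has positive probability, so its marked positions obey Lemma \ref{regular}(i)--(iii). An \emph{item} of scale $s\in\cS$ in $(U,u)$ is a marked position $i$ of this string, whose $s$-word $w=x_i^e$ satisfies:
\begin{enumerate}
\item[(a)] $m+j/16\le e<m+j-t$, and $i-t$ lies in the block;
\item[(b)] $\mu(x_i^e)\ge2^{-K}\mu(x_i^{e-1})$;
\item[(c)] $W_{s_0}(i)$ ends before $m$, and does not occur at an earlier marked position of the block;
\item[(d)] given the part of the string before $m$, the conditional probability of $x_m^e$ is at most $2^{-hj/64}$.
\end{enumerate}
These conditions depend only on the string up to $e$. The item has \emph{mass} $\beta_U(u)$, \emph{left extension} $x_{i-t}^{i-1}$ and \emph{right extension} $x_{e+1}^{e+t}$. We record three properties, for a fixed scale $s$.
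\begin{enumerate}
\item[(P1)] There are at most $\kappa j$ items in $(U,u)$.
\item[(P2)] The words of items belong to a fixed set of at most $2^{s+K}$ words.
\item[(P3)] The items in a given block with a given word have total mass at most $2^{-3p}$.
\end{enumerate}
Indeed, (P1) follows from (b) and Lemma \ref{regular}(iii). The cylinders of the $s$-words are disjoint, and by (b) those in question have measure at least $2^{-s-K}$, which gives (P2). For (P3), note that $w$ determines its prefix $W_{s_0}(i)$. By (c), this prefix and the mark at $i$ occur in the true sequence, and at most one position $i$ of the block can carry items with word $w$. This position determines the window, and (d) bounds the mass by $2^{-hj/64}\le2^{-3p}$.

\smallskip\noindent\emph{Step 3. An upper bound.}
For a window $V$, let $A_V$ be the set of contents $v$ such that the string formed by \emph{all} letters of $[0,L)$ before $V$, followed by $v$, exhibits two marked positions colliding at a scale at least $s_1$. Since $G$ is separated, $y_V\notin A_V$ almost surely. Lemma \ref{DV} in the forward order gives
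\begin{equation}\label{forward}
\E\sum_V\beta_V(A_V)\le2\cI .
\end{equation}

Call a block \emph{$s$-fast} if the later blocks of its $s$-group have total duration at most $N_s$. Call it \emph{exceptional} if, for some $s\in\cS$, it is $s$-fast but this total exceeds $N_s$ when its own duration is added. For each $s$ there is at most one such block in an $s$-group. By \eqref{small}, at most $p2^{-6p}L$ positions lie in exceptional blocks.

We say that $(U,u)$ is \emph{linked} to $(V,v)$ if $V$ lies in a later block than $U$ and, for some $s\in\cS$, the two windows lie in the same $s$-group, the block of $U$ is $s$-fast, and $(U,u)$ and $(V,v)$ contain items of scale $s$ with the same word. The definitions give:
\begin{equation}\label{link}
\parbox{0.86\textwidth}{\emph{If $(U,y_U)$ is linked to $(V,v)$ and the block of $U$ is not exceptional, then $v\in A_V$.}}
\end{equation}

Call $U'$ a \emph{predecessor} of $U$ if it comes before $U$ in the backward order, and lies either in the block of $U$ or in a block which is not exceptional. Define
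$$\varphi_U(u)=\sum_V\beta_V\left\{v:\ \begin{array}{l}(U,u)\text{ is linked to }(V,v),\text{ but }(U',y_{U'})\\ \text{is not, for any predecessor }U'\text{ of }U\end{array}\right\},$$
and $f_U=\min(\varphi_U,1)$. This function depends only on $u$ and on the windows before $U$ in the backward order.

Take $u=y_U$, and let $U$ range over the windows of the blocks which are not exceptional. For fixed $V$, the sets of contents $v$ above are disjoint, and by \eqref{link} they lie in $A_V$. Hence
$$\sum_Uf_U(y_U)\le\sum_V\beta_V(A_V)+p2^{-6p}L .$$
By \eqref{forward} and Lemma \ref{DV} in the backward order,
\begin{equation}\label{upper}
\E\sum_U\sum_u\beta_U(u)f_U(u)\le6\cI+2p2^{-6p}L .
\end{equation}
It remains to bound the left side from below.

\smallskip\noindent\emph{Step 4. There are many useful items.}
The \emph{class} of an item consists of its scale $s$, its $s$-group and its word. An item is \emph{good} if:
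\begin{enumerate}
\item[(e)] given the string up to $e$, its right extension has conditional probability at most $2^{-10}$;
\item[(f)] among the items of its class in later blocks, those with the same left extension carry at most a fraction $2^{-10}$ of the mass;
\item[(g)] its block is $s$-fast.
\end{enumerate}

Fix $s\in\cS$. We first count the good items in the true contents $(U,y_U)$. The expected number of marked positions is $\gamma L$, and we estimate how many of them fail.

By stationarity, and since $t\le j/16$, the $s$-word ends in the part of a window excluded by (a) for at most $\gamma L/8$ of them. By Lemma \ref{regular}(ii), the interval $[i-t,e]$ is not inside one block for at most $\gamma L/100$ of them.

Condition (b) can fail only if $g(T^ex)>K$. The first half of (c) can fail only if the sum of $g(T^lx)$ over the window exceeds $C_0j$, because $s\ge s_0+C_0j$. Conditions (d) and (e) can fail only if the word in question belongs to a list, determined by the preceding letters, of at most $2^{hj/64}$ or $2^{10}$ words respectively. These events depend on $e$ but not on $i$. By the ergodic theorem and Lemma \ref{regular}(iv), they have small probability when $K$, $t$ and $p$ are large. By \eqref{ends}, we can make their total cost at most $\gamma L/25$.

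Condition (f) can fail only if the left extension belongs to a list of at most $2^{10}$ words. This list is determined by $W_s(i)$ and the later blocks, hence by $y_i^\infty$. By Lemma \ref{regular}(iv), the cost is at most $\gamma L/100$ when $t$ is large. We now fix $K$ and $t$.

The second half of (c) holds, by separation or by Lemma \ref{regular}(ii), unless $B=L_{s_0}$ and the block has duration greater than $N_{s_0}$. Condition (g) holds unless the $s$-group has duration greater than $N_s$. By \eqref{clock}, each of these events has probability at most $1/4$. For large $p$ the frequency of marks in a block is close to $\gamma$ in $L^1$, so together they cost at most $(1/2+1/50)\gamma L$.

Thus the true contents have at least $\gamma L/4$ good items of scale $s$ in expectation. The number of good items in $(U,u)$ depends only on $u$ and on the windows before $U$ in the backward order. By (P1) we may apply the second inequality of Lemma \ref{DV} to this number divided by $\kappa j$. We find that the expected total mass of the good items of scale $s$ is at least $\gamma L/8-\kappa j\cI/2$.

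A good item in $(U,u)$ is \emph{useful} if $u\notin A_U$ and its block is not exceptional. By (P1) and \eqref{forward}, these requirements remove an expected mass of at most $2\kappa j\cI+\kappa p2^{-6p}L$. By \eqref{Ismall}, for large $p$,
\begin{equation}\label{useful}
\E(\text{mass of the useful items of scale }s)\ge\gamma L/10 .
\end{equation}
On the other hand, being an item depends only on the block. By the definition of $\beta_U$, the expected mass of all items of scale $s$ is the expected number of items in the true contents, which is at most $\gamma L$.

\smallskip\noindent\emph{Step 5. Pairs.}
For a class $c$ of scale $s$, let $\Lambda_c$ be the mass of its items, and $\tilde\Lambda_c$ the mass of its useful items. Put $\theta_s=\gamma2^{-K}\varepsilon_s/100$, and call $c$ \emph{rich} if
$$\tilde\Lambda_c\ge\max(\Lambda_c/64,\ \theta_s).$$
By (P2), the other classes of scale $s$ contain an expected useful mass of at most
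$$\gamma L/64+(L/L_s)2^{s+K}\theta_s=\gamma L/64+\gamma L/100 .$$
So \eqref{useful} gives
\begin{equation}\label{rich}
\E\sum_{c\text{ rich, of scale }s}\tilde\Lambda_c\ge\gamma L/20 .
\end{equation}

Two useful items of the same class form a \emph{pair} if the first lies in an earlier block than the second, their left extensions differ, and their right extensions differ. The mass of a pair is the product of the two masses.

Let $c$ be rich. By (P3), each block carries a mass of at most $2^{-3p}\le\theta_s/4\le\tilde\Lambda_c/4$ in this class. Hence the couples of useful items with the first in an earlier block have mass at least $\tilde\Lambda_c^2/2-\tilde\Lambda_c^2/8$. By (f), those with equal left extensions have mass at most $2^{-10}\Lambda_c\tilde\Lambda_c$. Since being an item depends only on the string up to $e$, condition (e) shows that the useful items with a prescribed right extension have mass at most $2^{-10}\Lambda_c$. This gives the same bound for equal right extensions. As $\Lambda_c\le64\tilde\Lambda_c$,
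\begin{equation}\label{pairs}
\text{the pairs in a rich class $c$ have total mass at least }\tilde\Lambda_c^2/4 .
\end{equation}

\smallskip\noindent\emph{Step 6. A lower bound.}
We claim that, for given $(U,u)$ and $(V,v)$, at most $M=t^2(K+1)$ pairs have their first item in $(U,u)$ and their second in $(V,v)$. Let $m$ be the first position of $U$.

First, all these pairs have the same shift between their two positions. Indeed, the words end in $U$ and $V$, so two different shifts would differ by some $q\le2j$. Of the two first items, let $i$ be the later position. The word $x_i^{m-1}$ then occurs twice at distance $q$ in the second string, so it has period $q$. Its length is at least $s_0/(2h)-j$. Since $i$ is marked, this contradicts the bound $R_n>n$ of Lemma \ref{regular}(ii).

Now align the letters $x$ of the two strings by the common shift, and take the maximal interval of agreement containing $m-1$. It contains the words of all the first items. Since the extensions differ, each word begins within the first $t$ positions of this interval and ends within its last $t$ positions. By (b), a word is the $s$-word for at most $K+1$ values of $s$. This proves the claim.

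For a useful item $\omega$ in a rich class $c$ of scale $s$, let $\pi(\omega)\le\tilde\Lambda_c$ be the mass of the items which are the second member of a pair beginning with $\omega$. Define
$$\tilde\varphi_U(u)=\sum_\omega\frac{\theta_s}{\tilde\Lambda_c}\,\pi(\omega),$$
where the sum runs over such items, of all scales, in $(U,u)$. By (P1), $\tilde\varphi_U(u)\le\kappa j\sum_\cS\theta_s\le1$.

If a pair has its items in $(U,u)$ and $(V,v)$, then $(U,u)$ is linked to $(V,v)$. Moreover $v\notin A_V$ and the block of $U$ is not exceptional. By \eqref{link}, no predecessor of $U$ is linked to $(V,v)$, so $v$ is counted in $\varphi_U(u)$. Since $\theta_s\le\tilde\Lambda_c$, the claim gives $\tilde\varphi_U(u)\le M\varphi_U(u)$. Therefore $f_U\ge\tilde\varphi_U/M$, and by \eqref{pairs} and \eqref{rich},
$$\E\sum_U\sum_u\beta_U(u)f_U(u)\ge\frac1M\sum_{s\in\cS}\frac{\theta_s}4\cdot\frac{\gamma L}{20}=\frac{\gamma^22^{-K}}{8000M}\,L\sum_{s\in\cS}\varepsilon_s .$$
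We compare this with \eqref{upper}. Since $\sum_\cS\varepsilon_s>2^{-2p}$, the term $2p2^{-6p}L$ is absorbed for large $p$, and the lemma follows.
\end{proof}

\begin{theorem}\label{finite}
Suppose that \eqref{clock} holds and $\sum_sL_s2^{-s}=\infty$. Then, for every measurable set $G$ and almost every $x\in G$, there are infinitely many $s$ such that position $0$ collides at scale $s$ with a marked position $k>0$.
\end{theorem}

\begin{proof}
Otherwise there is a separated set of positive measure. Its subsets are separated, so we may take it as in Lemma \ref{regular}. Replace $L_s$ by $\min(L_s,2^{s-r_s})$, where the integers $r_s\ge0$ increase to infinity slowly, by steps of at most $1$. This preserves \eqref{clock}, the monotonicity and the divergence, so we may assume that $\varepsilon_s\le1$ and $\varepsilon_s\to0$.

For each large power of two $p$, cut the integers into intervals $J=[s',s'+p)$. Let $m(p,J)$ be the sum estimated in Lemma \ref{cost}, and let $J^*=[s'-C'p,s'+p]$. All but finitely many scales with $\varepsilon_s\ge s^{-2}$ are counted in one of these sums. Hence $\sum m(p,J)=\infty$. We keep only the $(p,J)$ with $m(p,J)>0$, for which
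$$2^{-2p}<m(p,J)\le p2^{-p}.$$

By induction on $p$, call $(p,J)$ \emph{primary} if $J^*$ does not meet $J_1^*$ for any primary $(p_1,J_1)$ with $p_1\le p/4$. A point lies in primary intervals $J^*$ for at most two values of $p$, and in boundedly many for each value. Since $H_s$ is bounded and nonincreasing, Lemma \ref{cost} shows that the primary terms have a finite sum.

Any other $(p,J)$ has $J^*$ meeting $J_1^*$ for some primary $(p_1,J_1)$ with $p\ge4p_1$. For given $(p_1,J_1)$ and $p$ there are boundedly many such $J$. Their total contribution is at most a constant times
$$\sum_{p\ge4p_1}p2^{-p}\le2^{-2p_1}<m(p_1,J_1).$$
So $\sum m(p,J)<\infty$, a contradiction.
\end{proof}

In terms of first return times we get the following refinement of the Ornstein--Weiss theorem. For example, it gives $\liminf_n (n\log n)R_n(x)\mu(\xi_n(x))=0$.

\begin{corollary}
If $\delta_n>0$ is nonincreasing and $\sum\delta_n=\infty$, then
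$$\liminf_{n\to\infty}\frac{R_n(x)\,\mu(\xi_n(x))}{\delta_n}=0\quad\text{a.e.}$$
\end{corollary}

\begin{proof}
The sequence $\delta'_n=\delta_n/\sum_{i\le n}\delta_i$ is nonincreasing, is $o(\delta_n)$, and has a divergent sum. Take $d=1$ and $N_s=\max_{r\le s}2^r\delta'_{\lceil2r/h\rceil}$, and let $L_s$ be the largest power of two not exceeding $N_s$. Theorem \ref{finite} with $G=X$ gives infinitely many $s$ for which $W_s(0)$ returns by time $N_s$. Let $r$ realize the maximum defining $N_s$. Then $r\to\infty$, and the prefix $W_r(0)$ returns by the same time. Its length $n$ is eventually at most $2r/h$, so $R_n\mu(\xi_n)\le\delta'_n$.
\end{proof}

\section{General case}

Let $T$ be a conservative ergodic measure preserving transformation of a standard $\sigma$-finite space $(X,\mu)$, not necessarily invertible. Let $\xi$ be a countable partition, and let $A$ be a union of atoms with $0<\mu(A)<\infty$. We denote by $R_A$, $T_A$ and $\mu_A$ the first return time, the induced map and the normalized measure on $A$. The induced partition $\xi_A$ of $A$ is defined by $\xi_A(x)=\xi_{R_A(x)+1}(x)$. We assume
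\begin{equation}\label{hyp}
H_{\mu_A}(\xi_A)<\infty,\qquad h_{\mu_A}(T_A,\xi_A)>0 .
\end{equation}
When $\xi$ generates, $\mu(A)h_{\mu_A}(T_A,\xi_A)$ is the Krengel entropy \cite{Kr}.

Let $D_n(x)$ be the time of the $n$-th return to $A$, with $D_0=0$, and put
$$a(k)=\max\{n\ge0:\ \mu_A(D_n\le k)\ge3/4\}.$$
If $\mu$ is a probability and $A=X$, then $a(k)=k$, and \eqref{hyp} says that $H(\xi)<\infty$ and $h_\mu(T,\xi)>0$.

\begin{theorem}\label{general}
Assume \eqref{hyp}, and let $\psi>0$ be nonincreasing with
\begin{equation}\label{series}
\sum_{k\ge1}\big(a(k)-a(k-1)\big)\psi(k)=\infty .
\end{equation}
Then, for every measurable $G\subset X$ and almost every $x\in G$,
$$\liminf_{k\to\infty,\ T^kx\in G}\frac{\rho(x,T^kx)}{\psi(k)}=0 .$$
\end{theorem}

\begin{proof}
Passing to the natural extension, we may assume that $T$ is invertible. Let $\psi'(k)$ be $\psi(k)$ divided by one plus the $k$-th partial sum of \eqref{series}. Then $\psi'$ decreases to $0$, $\psi'=o(\psi)$, and $\psi'$ still satisfies \eqref{series}.

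For large $s$, let $N_s=\max\{k:\psi'(k)\ge2^{-s}\}$, and let $L_s$ be the largest power of two not exceeding $a(N_s)$. For large $k$ we have $\sum_{s:N_s\ge k}2^{-s}\ge\psi'(k)$. Exchanging the order of summation gives $\sum_s2^{-s}a(N_s)=\infty$, and hence $\sum_sL_s2^{-s}=\infty$.

Suppose first that $G\subset A$. We apply Theorem \ref{finite} to $(A,\mu_A,T_A,\xi_A)$, the duration of a letter being its return time. Condition \eqref{clock} holds by the definition of $a$. The cylinder of the first $n$ induced letters of $x$ is $\xi_{D_n(x)+1}(x)$. So for almost every $x\in G$ there are infinitely many $s$, and times $1\le k\le N_s$, with $T^kx\in G$ and
$$\rho(x,T^kx)\le\mu(A)2^{-s}\le\mu(A)\psi'(k).$$
These times tend to infinity, since the induced name of $x$ is not periodic.

A general $G$ is, up to a null set, a countable union of sets $G_1$ such that, for some $l\ge0$, $G_1$ lies in one atom of $\xi_l$ and $T^lG_1\subset A$. If $x$ and $T^kx$ both lie in $G_1$, then $\rho(x,T^kx)\le\rho(T^lx,T^{k+l}x)$. It suffices to apply the first case to $T^lG_1$.
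\end{proof}

\section{Interval maps and Manneville--Pomeau maps}

For interval maps the cylinders are intervals, and Theorem \ref{general} becomes a statement about distances. We write $[x,y]$ for the closed interval with endpoints $x$ and $y$, in either order. No smoothness of the map and no regularity of the measure are needed.

\begin{theorem}\label{interval}
Let $\xi$ be a finite or countable partition of $[0,1]$ into intervals, and let $T:[0,1]\to[0,1]$ be monotone on each of them. Let $\mu$ be a conservative ergodic $\sigma$-finite invariant Borel measure satisfying \eqref{hyp}, and let $\psi$ be as in Theorem \ref{general}. Then, for $\mu$-almost every $x$,
$$\liminf_{k\to\infty}\frac{\mu([x,T^kx])}{\psi(k)}=0\qquad\text{and}\qquad\liminf_{k\to\infty}\frac{|T^kx-x|}{\psi(k)}=0 .$$
\end{theorem}

\begin{proof}
Since cylinders are intervals, $\mu([x,y])\le\rho(x,y)$. This gives the first statement.

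Let $\nu$ be the restriction of $\mu$ to a set of finite measure. Consider the points lying in some interval $I\subset[0,1]$ with $\nu(I)<c|I|$. We can enlarge these intervals slightly to open ones, keeping the inequality. Any compact set of such points then has a finite cover by intervals of this kind, with multiplicity at most two. Hence the set of these points has $\nu$-measure $O(c)$. So, for $\nu$-almost every $x$, there is $c(x)>0$ such that $\mu([x,y])\ge c(x)|y-x|$ for all $y$. The second statement follows by $\sigma$-finiteness.
\end{proof}

Now let $T$ be the map \eqref{MP}, with $\xi=\{[0,1/2),[1/2,1)\}$ and $A=[1/2,1)$. Put
$$b(n)=n^{1/(z-1)}\quad\text{if }z>2,\qquad b(n)=n/\log(n+1)\quad\text{if }z=2 .$$
We recall the following facts.

\begin{fact}[\cite{Th,Zw,Aa}]\label{MPfact}
The map $T$ has a conservative ergodic infinite invariant measure $\mu$ equivalent to Lebesgue measure, with density bounded above and below on $A$. The iterates of $T_A$ have full branches, derivative at least $2$ and uniformly bounded distortion, and \eqref{hyp} holds. Moreover
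$$\sum_{k\le n}\mu(A\cap T^{-k}A)\asymp b(n),$$
and $b(n)^{-1}\sum_{k=1}^n1_A\circ T^k$ converges in distribution under $\mu_A$ to a strictly positive random variable.
\end{fact}

The next theorem gives the exact threshold behind the exponent $z-1$ found in \cite{GKP}.

\begin{theorem}\label{MPthm}
Let $\psi>0$ be nonincreasing. The set of $x$ such that $|T^kx-x|\le\psi(k)$ for infinitely many $k$ has full Lebesgue measure if
$$\sum_k\frac{b(k)}k\,\psi(k)=\infty,$$
and has measure zero otherwise.
\end{theorem}

\begin{proof}
The convergence in distribution gives $a(n)\ge c\,b(n)$ for some $c>0$ and all large $n$. Also $b(k)-b(k-1)\asymp b(k)/k$ for large $k$. If the series diverges, summation by parts gives \eqref{series}, and Theorem \ref{interval} applies.

Suppose that it converges. By Fact \ref{MPfact}, on a branch interval $I$ of an iterate $T_A^n$, the set where $|T_A^nx-x|\le r$ has length $O(r|I|)$. Summing over all $n$ and all branches with $D_n=k$, we get
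$$\mu\{x\in A\cap T^{-k}A:\ |T^kx-x|\le r\}=O\big(r\,\mu(A\cap T^{-k}A)\big).$$
By summation by parts, $\sum_k\psi(k)\mu(A\cap T^{-k}A)<\infty$. Since $\psi\to0$, the Borel--Cantelli lemma gives $|T^kx-x|/\psi(k)\to\infty$ for almost every $x$ in the interior of $A$. Almost every other point is sent into the interior of $A$ by an iterate of $T$ which is Lipschitz near that point, so the same conclusion holds for it.
\end{proof}

\section{A counterexample}

Positive entropy cannot be omitted from our results. The golden rotation, with its two intervals of monotonicity, satisfies $\rho(x,T^kx)\ge|T^kx-x|\ge c/k$ for all $x$ and $k$. We now show that, under positive entropy alone, there is no converse either. We construct an ergodic process with $H(\xi)<\infty$ and $h>0$ such that, almost surely,
\begin{equation}\label{early}
\rho(x,T^kx)\le k^{-1}2^{-(\log k)^{1/3}}\quad\text{for infinitely many }k,
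\end{equation}
although the right side is summable. The mechanism is the clustering of occurrences studied in \cite{DL}.

We will choose primes $M_v$, with $M_1\ge2$ and $M_{v+1}\ge2M_v$, and numbers $\pi_v\in(0,1/2)$. Let $Z^0$ be fair coin tossing. For $v\ge1$, take a stationary sequence of fair bits in which each bit equals the one $M_v$ steps earlier, except for an independent flip of probability $\pi_v$. Write these bits along an arithmetic progression of step $M_v$ with uniformly random phase, and leave the other positions blank. Call the resulting process $Z^v$.

Let the $Z^v$ be independent, and put $x_i=(Z^v_i)_{v\ge0}$. Almost surely only finitely many coordinates of $x_i$ are not blank, and $H(x_0)$ is bounded by an absolute constant $H_0$. Clearly $h\ge1$. Each $Z^v$ is a tower of height $M_v$ over a mixing process. As the heights are distinct primes, the product is ergodic.

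Fix $v$, and put $n=M_v^2$. Let $w=x_0^{n-1}$, and let $w'$ be the corresponding word of $(Z^0,\dots,Z^{v-1})$. By Markov's inequality and Kac's lemma for $T^n$, with probability at least $1-2v^{-2}$ we have $\mu(w')\ge2^{-v^2nH_0}$, and $w'$ reappears at a positive multiple of $n$ not exceeding $nv^2/\mu(w')$. This time is at most $\tau_v=nv^22^{v^2nH_0}$, which depends only on $v$ and $M_v$.

Choose $\pi_v$ so small and $M_{v+1}$ so large that, with probability at least $1-v^{-2}$, on $[0,\tau_v+n]$ the process $Z^v$ has period $n$ and all the higher processes are blank. On the intersection of the two events, $w$ reappears together with $w'$. Moreover $w$ contains $M_v=\sqrt n$ independent fair bits of $Z^v$, so $\mu(w)\le2^{-\sqrt n}\mu(w')$. By the Borel--Cantelli lemma, almost surely, for all large $v$,
$$R_n(x)\,\mu(\xi_n(x))\le nv^22^{-\sqrt n}\le2^{-\sqrt n/2}.$$
In particular $k=R_n(x)$ satisfies $\log k\le2hn$ for large $v$, and \eqref{early} follows.

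\begin{remark}
Theorem \ref{general} concerns cylinders, and we have passed to distances only in dimension one. For non-conformal maps in higher dimension, balls are not comparable to cylinders, and the counting in Step 6 has no direct analogue. We do not prove the divergence criterion for balls in that setting.
\end{remark}

\end{document}
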